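\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\avg}{avg}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
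\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Counting modular residual Galois extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\chi$ be an odd mod $p$ Galois character, other than the cyclotomic character and its inverse, and let $n$ be the dimension of the Selmer group $H=H^1_\Sigma(\bfQ,\chi^{-1})$. Each newform congruent to the Eisenstein series of $\chi$ determines a line in $H$. We prove that these modular lines, counted with multiplicity, number at least $2^n-1$, and that this is optimal for every $n$. No assumption on a congruence module, on the Eisenstein ideal or on the Selmer group of $\chi$ is needed, and the bound extends to abelian totally real fields. When the Selmer group of $\chi$ is one-dimensional we locate the modular lines by explicit linear equations, and we give families in which most levels have exactly $2^n-1$ distinct ones. Multiplicities cannot be omitted in general: for every $n$ there are levels with a single modular line. In particular the inequality $d>n$, stated by Berger and Klosin for the number $d$ of distinct modular lines, can fail under their hypotheses.
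\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$, a sufficiently large finite field $\bfF$ of characteristic $p$, and a finite set of primes $\Sigma\ni p$, none of them congruent to $1$ modulo $p$. Write $\omega$ for the mod $p$ cyclotomic character. Let $\chi=\psi\omega^{k-1}:G_\Sigma\to\bfF^\times$ be odd, with $\psi$ unramified at $p$, $2\le k\le p-1$ and $\chi\ne\omega^{\pm1}$. Consider newforms $f$ of weight $k$ whose level is supported on $\Sigma-\{p\}$ and whose nebentypus is the Teichm\"uller lift of $\psi$. If $f$ is congruent to the Eisenstein series of $1\oplus\chi$, then Ribet's lemma attaches to it a non-split extension
$$0\to\bfF\to\tau_f\to\bfF(\chi)\to0,$$
and so a line in the Bloch--Kato Selmer group $H=H^1_\Sigma(\bfQ,\chi^{-1})$. Such lines are called \emph{modular}. Put $n=\dim H$ and $m=\dim H^1_\Sigma(\bfQ,\chi)$, and let $d$ be the number of modular lines.

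If one may enlarge $\Sigma$ and change the weight, every such extension comes from a newform, by Hamblen--Ramakrishna \cite{HR} and Fakhruddin--Khare--Patrikis \cite{FKP}. The problem of counting the modular lines for fixed $\Sigma$ and $k$ was raised by Berger and Klosin \cite{BK15,BK19}. The main theorem of \cite{BK19} (Theorem 4.8; all numbers refer to the version of October 2018) asserts that $d>n$ under three hypotheses: $m=1$, the Eisenstein ideal $J$ of the Hecke algebra $\bfT$ is not principal, and $\#\bfT/J$ is at least the order of a divisible Selmer group. Their Corollary 5.8 is the case where $\Sigma$ contains just one prime at which $\chi$ is unramified.

We will see that this inequality is false in general, because different newforms can give the same line. Once lines are counted with multiplicity, a much stronger inequality holds without any of the three hypotheses. Let $\delta_f>0$ be the $p$-adic valuation of the congruence between $f$ and the Eisenstein series, and give the line $\tau$ the multiplicity
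$$\mu(\tau)=\sum_{f:\ \tau_f=\tau}\min(1,\delta_f).$$
This is an integer, namely the Hilbert--Samuel multiplicity of the quotient $\bfT_\tau$ of $\bfT$ belonging to $\tau$, taken with unramified coefficients. Our main result (Theorem \ref{main}) gives
\begin{equation}\label{introbound}
\sum_\tau\mu(\tau)\ \ge\ \sum_{i=1}^n\sum_{j=0}^{m-1}\binom ni\binom{m-1}j\binom{i+j-1}{j}\ \ge\ (2^n-1)\,2^{m-1}.
\end{equation}
In particular there are at least this many newforms. The theorem also applies to the restriction of $\chi$ to an abelian totally real field, under the assumptions of section \ref{setup}.

For $m=1$ we can say which lines are modular. To each set $S$ of possible Steinberg primes we attach a subspace $Z_S\subset H$, defined by Galois cohomology alone. Every modular line lies in some $Z_S$, and every non-zero $Z_S$ contains a modular line (Theorem \ref{locate}). So if no $Z_S$ has dimension greater than one, the modular lines are exactly the non-zero $Z_S$. By varying the primes in $\Sigma$ we deduce the following for every $n\ge1$ (Theorem \ref{families} and section \ref{examples}).
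\begin{enumerate}
\item For infinitely many $\Sigma$ one has $d=\sum\mu(\tau)=2^n-1$. Hence the bound $2^n-1$ is optimal.
\item This is the typical behaviour for large $p$. For instance, let $k=4$, $\psi=1$, $p\equiv1\pmod 4$ and $p\ge13$. Then $d=2^n-1$ for a proportion at least $1-n(n-1)2^{n-2}/p$ of the sets $\Sigma=\{p,\ell_1,\dots,\ell_n\}$ with $\val_p(\ell_i^2+1)=1$, in the sense of section \ref{analysis}.
\item For $(p,k)=(37,32)$ and infinitely many $\Sigma$ one has $d=1$. If $n\ge2$, all three hypotheses above are satisfied. So under them the best possible lower bound for $d$ itself is $1$.
\end{enumerate}
We also give a counterexample to \cite[Corollary 5.8]{BK19} (Theorem \ref{oneprime}).

To prove \eqref{introbound} we deform the \emph{split} representation $1\oplus\chi$. Its lifting ring is graded by the diagonal torus, and the multiplicities can be read off from the part of weight one. The ring itself need not be a complete intersection, but the weight one part of the Koszul complex on its relations is exact. The grading is a form of the generalized matrix algebras of Bella\"iche--Chenevier \cite{BC}, and presentations of this type are due to Wang-Erickson \cite{WE}. The automorphic input consists of theorems of Skinner--Wiles \cite{SW}, Pan \cite{Pan} and Newton--Thorne \cite{NT}.

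The closest earlier work on the number of newforms is that of Deo \cite{Deo1,Deo2}. He combined Pan's finiteness theorem with a count of relations to raise the level at several primes, assuming that one of two cohomology groups is cyclic. The existence statement in Theorem \ref{locate} is proved in his way and is largely contained in \cite[Theorem B]{Deo1}. The use of cup products and their primitives to study Eisenstein Hecke algebras comes from Wake and Wang-Erickson \cite{WWE1,WWE2}. Our choice of primes uses the local conditions of Mazur--Rubin \cite{MR} and a reciprocity argument of Khare--Larsen--Ramakrishna \cite{KLR}. We do not treat $\chi=\omega^{\pm1}$ or non-abelian base fields, and we prove optimality only for $m=1$.

The paper is arranged as follows. Section \ref{setup} fixes notation and states the results we quote. Section \ref{rings} describes the graded lifting ring, and section \ref{bound} proves the lower bound. In section \ref{FQ} we locate the modular lines when $m=1$. In section \ref{analysis} we study how they vary with $\Sigma$, and section \ref{examples} contains the examples.

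\section{Setup}\label{setup}

Let $F$ be a totally real field of degree $g$. We assume that the odd prime $p$ divides neither the discriminant nor the class number of $F$. The finite set $\Sigma$ of finite places contains those above $p$, and $Nv\not\equiv1\pmod p$ for $v\in\Sigma$. We write $G_\Sigma$ for the Galois group of the maximal extension of $F$ unramified outside $\Sigma$ and $\infty$. We write $D_v\supset I_v$ for decomposition and inertia groups, and fix a complex conjugation $\gamma\in G_\Sigma$. Put $W=W(\bfF)\subset\ov\bfZ_p$ and normalize $\val_p(p)=1$. We enlarge $\bfF$ whenever convenient.

Let $\chi=\psi\omega^{k-1}:G_\Sigma\to\bfF^\times$ be totally odd, with $\psi$ unramified above $p$, $2\le k\le p-1$ and $\chi\ne\omega^{\pm1}$. Then $\chi$ is ramified at every $v\mid p$. Put $\tilde\chi=\tilde\psi\epsilon^{k-1}$, where $\tilde\psi$ is the Teichm\"uller lift and $\epsilon$ is the $p$-adic cyclotomic character. In order to quote Theorem \ref{pan}, and for no other reason, we assume that $F/\bfQ$ is abelian and that $\chi$ extends to $G_\bfQ$. This is no condition when $F=\bfQ$.

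\subsection{Fontaine--Laffaille lifts}
Put $\ov\rho=\diag(1,\chi)$, so that $\ad^0\ov\rho=\bfF\oplus\chi^{-1}\oplus\chi$, with $\chi^{-1}$ in the upper right corner. We use the following standard facts for $v\mid p$ (see \cite[\S2.4.1]{CHT}). Fontaine--Laffaille representations are closed under subquotients and finite direct sums. The Fontaine--Laffaille lifts of $\ov\rho|_{D_v}$ with determinant $\tilde\chi$ form a formally smooth lifting problem. Its tangent space in $H^1(F_v,\ad^0\ov\rho)$ is $L_v(\bfF)\oplus L_v(\chi^{-1})\oplus L_v(\chi)$, where
$$L_v(\bfF)=H^1_{\rm ur}(F_v,\bfF),\qquad L_v(\chi^{-1})=0,\qquad\dim L_v(\chi)=[F_v:\bfQ_p].$$
As $L_v(\chi^{-1})=0$, a rank two Fontaine--Laffaille representation with residual factors $1$ and $\chi$ is \emph{ordinary}: it has a free unramified quotient of rank one.

\subsection{Selmer groups}
Let $V$ be one of $\bfF,\chi^{-1},\chi$, and let $T$ be the set of places above $p$. The mapping cone construction \cite[\S2.2]{CHT} gives groups $H^i_\Sigma(F,V)$ and an exact sequence
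\begin{multline*}
0\to H^1_\Sigma(F,V)\to H^1(G_\Sigma,V)\to\bigoplus_{v\in T}H^1(F_v,V)/L_v(V)\\
\to H^2_\Sigma(F,V)\to H^2(G_\Sigma,V)\to\bigoplus_{v\in T}H^2(F_v,V)\to0.
\end{multline*}
The last map is onto by Poitou--Tate duality, since $V\ne\omega$. Write $h^i$ for $\dim H^i$. The Euler characteristic formulas give
\begin{equation}\label{euler}
h^1_\Sigma(V)-h^2_\Sigma(V)=h^0(F,V)-\sum_{v\mid\infty}h^0(F_v,V)+\sum_{v\in T}\bigl(\dim L_v(V)-h^0(F_v,V)\bigr).
\end{equation}
This remains true if $T\subset\Sigma$ is enlarged and conditions $L_v$ are imposed at the new places.

Put $H=H^1_\Sigma(F,\chi^{-1})$, $n=\dim H$ and $m=h^1_\Sigma(\chi)$. By class field theory $H^1_\Sigma(F,\bfF)=0$. Therefore
\begin{equation}\label{h2}
h^2_\Sigma(\chi^{-1})=n,\qquad h^2_\Sigma(\chi)=m-g,\qquad h^2_\Sigma(\bfF)=g-1.
\end{equation}
In particular $m\ge g$, so the hypothesis $m=1$ forces $F=\bfQ$.

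For a torsion $W$-module $Y$, let $H^1_\Sigma(F,Y(\tilde\chi^{-1}))$ be the group of classes on $G_\Sigma$ that are trivial at all $v\mid p$. This is the Bloch--Kato condition, because $H^1_f(F_v,\tilde\chi^{-1})=0$. We will also use the Greenberg--Wiles formula, which compares a Selmer group with its dual \cite[\S2.3]{DDT}.

\subsection{Modular lines}
Let $\Pi$ be the set of cuspidal Hilbert newforms $f$ over $\ov\bfQ_p$, of parallel weight $k$ and level supported on the places of $\Sigma$ prime to $p$, such that $\det\rho_f=\tilde\chi$ and $\ov\rho_f^{\rm ss}=\ov\rho$. For $f\in\Pi$ choose a basis in which $\rho_f(\gamma)=\diag(1,-1)$. Let $t$ generate the fractional ideal spanned by the upper right entries $b_f(\sigma)$. The reduction of $\tilde\chi^{-1}b_f/t$ is a cocycle, and its class spans a line $\tau_f\subset H$. Every stable lattice is the sum of its $\gamma$-eigenspaces, so $\tau_f$ is the only non-split reduction of $\rho_f$ with trivial subrepresentation. Put
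$$\delta_f=\min_{v\notin\Sigma}\val_p\bigl(a_v(f)-1-\tilde\psi(v)Nv^{k-1}\bigr).$$

\begin{definition}
A line $\tau\subset H$ is \emph{modular} if $\tau=\tau_f$ for some $f\in\Pi$. Its \emph{multiplicity} is $\mu(\tau)=\sum_{\tau_f=\tau}\min(1,\delta_f)$. We write $d$ for the number of modular lines.
\end{definition}

We will see that $\Pi$ is finite. Let $\bfT\subset\prod_{f\in\Pi}\ov\bfZ_p$ be the $W$-algebra generated by the Hecke operators $T_v$ for $v\notin\Sigma$. Let $J$ be the ideal generated by the $T_v-1-\tilde\psi(v)Nv^{k-1}$. The algebra of \cite{BK19} with coefficients in $\Oo$ is $\bfT\otimes_W\Oo$, provided the level used there is divisible by the levels of all $f\in\Pi$.

\begin{thm}[{Skinner--Wiles \cite{SW}, Pan \cite[\S5.1]{Pan}}]\label{pan}
Consider the two-dimensional pseudo-representations of $G_\Sigma$ that lift $1+\chi$, have determinant $\tilde\chi$, and are on each $D_v$, $v\mid p$, a sum of two characters, the one lifting $1$ being unramified. Their universal ring is finite over $W$. Moreover, every irreducible ordinary $\rho:G_\Sigma\to\GL_2(\ov\bfQ_p)$ with $\det\rho=\tilde\chi$ and $\ov\rho^{\rm ss}=1\oplus\chi$ comes from a Hilbert newform of parallel weight $k$.
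\end{thm}

Pan proves finiteness over the Iwasawa algebra. The ring above is the quotient of his ring by the augmentation ideal.

\begin{thm}[{Newton--Thorne \cite[\S5]{NT}}]\label{nt}
Let $f$ be a Hilbert newform of regular algebraic weight that does not have CM by a subfield of $F(\mu_{p^\infty})$. Then $H^1_f(F,\ad^0\rho_f)=0$.
\end{thm}

This applies to every $f\in\Pi$. Indeed, a quadratic extension of $F$ inside $F(\mu_{p^\infty})$ is ramified above $p$. Twisting by its character therefore changes the pair $\{1,\epsilon^{k-1}\}$ of inertial characters of $\rho_f$.

\section{The graded lifting ring}\label{rings}

Let $A$ be the complete local $W$-algebra that represents the lifts $\rho$ of $\ov\rho$ to $G_\Sigma$ which are Fontaine--Laffaille above $p$ and satisfy $\det\rho=\tilde\chi$ and $\rho(\gamma)=\diag(1,-1)$. Write the universal lift as $\left[\begin{smallmatrix}a&b\\c&a'\end{smallmatrix}\right]$. Let
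$$\mP=W[[b_1,\dots,b_n,c_1,\dots,c_m]],$$
where the $b_i$ have \emph{weight} $1$ and the $c_j$ have weight $-1$. The power series of weight $j$ form a finite module $\mP_j$ over the complete local ring $\mP_0=W[[b_ic_j]]$.

\begin{prop}\label{presentation}
There is an isomorphism $A\cong\mP/(r_1,\dots,r_{n+m-1})$ with the following properties.
\begin{enumerate}
\item The $r_i$ lie in $(p)+(b_1,\dots,c_m)^2$ and are homogeneous. Among them $n$ have weight $1$, $m-g$ have weight $-1$, and $g-1$ have weight $0$.
\item The entries $a(\sigma),a'(\sigma),b(\sigma),c(\sigma)$ have weights $0,0,1,-1$. Each $b_i$ is some $b(\sigma)$ and each $c_j$ is some $c(\sigma)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $A'=A/\fm_A^s$ and conjugate the universal lift by $\diag(t,1)$ over $A'[t^{\pm1}]$. The entries of the result generate a finite local $W$-algebra. Over this algebra the result is a lift of our type, since its underlying Galois module embeds in a finite sum of copies of $A'^2$. We obtain a map $A'\to A'[t^{\pm1}]$ that multiplies $a,a',b,c$ by $1,1,t,t^{-1}$. The entries generate $A'$, so this map defines a grading on $A'$, compatibly in $s$.

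Each class in $H^1(G_\Sigma,\ad^0\ov\rho)$ contains exactly one cocycle vanishing at $\gamma$. Hence the tangent space of $A$ is $H\oplus H^1_\Sigma(F,\chi)$. Choose entries $b_i,c_j$ forming a basis of the cotangent space. They give a surjection $\mP\to A$ that respects weights, with kernel $\fa\subset(p)+\fm_\mP^2$.

A functional on $\fa/\fm_\mP\fa$ defines a small extension $\tilde A$ of $A$. Choose a continuous set-theoretic lift of the universal representation to $\tilde A$ with determinant $\tilde\chi$. By smoothness we can also choose Fontaine--Laffaille lifts to $\tilde A$ above $p$. The failure of the first to be multiplicative, together with its differences from the second, defines a class in $H^2_\Sigma(F,\ad^0\ov\rho)$. If this class vanishes, there is a Fontaine--Laffaille lift to $\tilde A$, which we may conjugate to be diagonal at $\gamma$. Then $\tilde A\to A$ splits and the functional is zero. This is the usual injection
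$$\Hom(\fa/\fm_\mP\fa,\bfF)\hookrightarrow H^2_\Sigma(F,\chi^{-1})\oplus H^2_\Sigma(F,\chi)\oplus H^2_\Sigma(F,\bfF).$$
It commutes with conjugation by the Teichm\"uller lifts of $\diag(t,1)$, $t\in\bfF^\times$. For large $\bfF$ these elements separate the finitely many weights that occur. So \eqref{h2} bounds the number of generators of $\fa$ of each weight. We add zero relations if necessary.
\end{proof}

Let $A_j$ be the image of $\mP_j$ in $A$. Put
$$R=A_0,\qquad B=A_1,\qquad I=(b_ic_j)_{i,j}\subset R.$$
The lift $\diag(1,\tilde\chi)$ shows that $R/I=W$, and that $a\equiv1$ and $a'\equiv\tilde\chi$ modulo $I$.

\begin{prop}\label{fibre}
\begin{enumerate}
\item The ring $R$ is finite over $W$ and is generated by traces. The ideal $I$ is generated by the elements $a(\sigma)+a'(\sigma)-1-\tilde\chi(\sigma)$.
\item For every finite $W$-module $Y$, the map $\phi\mapsto[\tilde\chi^{-1}\cdot\phi\circ b]$ is an isomorphism $\Hom_W(B/IB,Y)\to H^1_\Sigma(F,Y(\tilde\chi^{-1}))$. The module $B/IB$ is finite.
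\item There is a bijection $f\mapsto\lambda_f$ from $\Pi$ to the set of $W$-algebra maps $R\to\ov\bfZ_p$ that do not kill $I$. One has $\min\val_p\lambda_f(I)=\delta_f$. The $R$-module $B\otimes_W\ov\bfQ_p$ is the direct sum of the $\lambda_f$, each taken once.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $b(\sigma)c(\sigma')=a(\sigma\sigma')-a(\sigma)a(\sigma')$, and $2a(\sigma)$ is the sum of the traces at $\sigma$ and at $\gamma\sigma$. So traces generate $R$ topologically, which also gives the description of $I$. The universal lift is ordinary, so $R$ is a quotient of the ring in Theorem \ref{pan}.

(2) The quotient of $A$ by the $c_j$ and the $b_ib_{i'}$ is $W\oplus B/IB$. Hence the maps $\phi$ correspond to the lifts $\left[\begin{smallmatrix}1&*\\0&\tilde\chi\end{smallmatrix}\right]$ of our type over $W\oplus Y$ with $*\in Y$. A representation of this shape is Fontaine--Laffaille exactly when it splits above $p$. This gives the isomorphism.

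If $B/IB$ were infinite, we would get a non-zero class in $H^1(G_\Sigma,W[1/p](\tilde\chi^{-1}))$ that is trivial above $p$. It is trivial at the other places too, because the local groups vanish. By duality $H^2(G_\Sigma,W[1/p](\tilde\psi\epsilon^k))\ne0$. As $k\ge2$, this contradicts Soul\'e's theorem \cite{Sou} for the field cut out by $\psi$.

(3) Let $f\in\Pi$. After a ramified extension of scalars, $\rho_f$ has a lattice with reduction $\ov\rho$. This gives a map $A\to\ov\bfZ_p$. Its restriction $\lambda_f$ to $R$ determines, and is determined by, $\tr\rho_f$. The formula for $\delta_f$ follows from (1) and the Chebotarev theorem.

Conversely, let $\fp$ be a prime of the Artinian ring $R[1/p]$ with $b_ic_j\notin\fp$ for some $i,j$. Multiplication by $b_i$ is an isomorphism $R_\fp\to B_\fp$. So the Galois stable summand $B\oplus R$ of $A^2$ localizes to a representation $\rho_\fp:G_\Sigma\to\GL_2(R_\fp)$, which is crystalline and ordinary above $p$. Modulo $\fp$ neither eigenline of $\gamma$ is stable, so the reduction is absolutely irreducible. By Theorem \ref{pan} and local-global compatibility, each embedding of the residue field $E$ in $\ov\bfQ_p$ turns it into $\rho_f$ for some $f\in\Pi$.

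Suppose that $R_\fp\ne E$. Then $R_\fp$ maps onto $E[\varepsilon]/(\varepsilon^2)$. As traces generate $R$, we get a non-zero class in $H^1(G_\Sigma,\ad^0\rho_f)$ that is crystalline above $p$. It is unramified at every $v\nmid p$, since $H^0(F_v,\ad^0\rho_f(1))=0$ by genericity of the local component of $f$. This contradicts Theorem \ref{nt}. Thus $B_\fp\cong R_\fp=E$. Finally, by (2) the module $B[1/p]$ vanishes at the prime containing $I$.
\end{proof}

In particular $\Pi$ is finite, $\bfT$ is the image of $R$ under $\prod\lambda_f$, and $J$ is the image of $I$.

\section{The lower bound}\label{bound}

Define
$$N(n,m,g)=\sum_{i=1}^n\sum_{j=0}^{m-g}\binom ni\binom{m-g}j\binom{i+j+g-2}{i-1}.$$
The last factor is at least one, so $N(n,m,g)\ge(2^n-1)2^{m-g}$. Also $N(n,1,1)=2^n-1$.

\begin{lemma}\label{koszul}
Let $n\ge1$ and $m\ge g\ge1$. Let $r_0,\dots,r_{n+m-1}\in(p)+(b_1,\dots,c_m)^2$ be homogeneous elements of $\mP$, of which $n$ have weight $1$, $m-g$ have weight $-1$, and $g$ have weight $0$. Suppose that $(\mP/(r))_0$ has finite length. Then:
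\begin{enumerate}
\item the weight one part $C_\bullet$ of the Koszul complex on the $r_i$ has no homology in positive degrees;
\item $\len(\mP/(r))_1\ge N(n,m,g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We first bound the depth of $\mP_j$ over $\mP_0$; this is the computation of Goto and Watanabe for Segre products \cite{GW}. The local cohomology of $\mP_j/p$ at the maximal ideal is the weight $j$ part of $H^*_{(b)\cap(c)}(\bfF[b,c])$. By the Mayer--Vietoris sequence, in degrees $i<n+m-1$ the latter is a quotient of $H^i_{(b)}\oplus H^i_{(c)}$. The first summand vanishes unless $i=n$, and has weights $\le-n$. The second vanishes unless $i=m$, and has weights $\ge m$. Hence
$$\depth\mP_j\ge n+m\quad(-n<j<m),\qquad\depth\mP_m\ge m+1.$$
The term $C_i$ is a sum of modules $\mP_j$ with $1-n\le j\le1+m-g$. The value $j=m$ occurs only when $g=1$ and $i\le m$. So $\depth C_i\ge i$ for all $i$. The homology of $C_\bullet$ is finite over $(\mP/(r))_0$, and so has finite length. These are the hypotheses of the acyclicity lemma of Peskine and Szpiro \cite[Lemme 1.8]{PS}, which gives (1).

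(2) Filter $\mP$ by giving $b_i$ and $c_j$ order $1$ and $p$ order $2$. The associated graded ring is $\bfF[\pi,b,c]$, where $\pi$ is the symbol of $p$. We give $b_i,c_j,\pi$ the bidegrees $(1,0),(0,1),(1,1)$. An $r_i$ of weight $1$, $-1$ or $0$ has order at least $3$, $3$ or $2$. Let $\ov r_i$ be its component of that order, possibly zero. It has bidegree $(2,1)$, $(1,2)$ or $(1,1)$.

Number the elements so that $r_0$ has weight $0$, and put $q_0=p$. For $i\ge1$ choose $q_i\in W[b,c]$ of the same bidegree as $\ov r_i$, such that the reductions $\ov q_i$ have no common zero on $\bfP^{n-1}\times\bfP^{m-1}$. This is possible for large $\bfF$, since there are $n+m-1$ forms and the variety has dimension $n+m-2$. Put $\ov q_0=\pi$, let $u$ be a variable, and set
$$G=\bfF(u)[\pi,b,c]/(\ov r_i+u\ov q_i)_i.$$
The $\ov q_i$ generate all forms of bidegree $(e,e)$ for some $e$. This is an open condition, so the $\ov q_i+u^{-1}\ov r_i$ do so too. Thus the weight zero part of $G$ is finite-dimensional. The proof of (1), with $\pi$ in place of $p$, now shows that the Koszul complex of the $\ov r_i+u\ov q_i$ resolves $G$ in weight one.

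Put $t=xy$. The Hilbert series of the weight one part $G_1$ is therefore the weight one part of
\begin{multline*}
\frac{(1-x^2y)^n(1-xy^2)^{m-g}(1-t)^{g-1}}{(1-x)^n(1-y)^m}\\
=\sum_{i,j}\binom ni\binom{m-g}j\frac{x^iy^j(1-t)^{i+j+g-1}}{(1-x)^i(1-y)^{j+g}}.
\end{multline*}
Here we expanded using $1-x^2y=(1-x)+x(1-t)$ and $1-xy^2=(1-y)+y(1-t)$. The weight one part of the last fraction is zero if $i=0$. For $i\ge1$ it is
$$x\,(1-t)^{i+j+g-1}\sum_{e\ge0}\binom e{i-1}\binom{e+g-1}{j+g-1}t^e.$$
The coefficient of $t^e$ in the sum is a polynomial in $e$ of degree $i+j+g-2$, with leading coefficient $1/((i-1)!\,(j+g-1)!)$. So the whole expression is a polynomial whose value at $x=t=1$ is $\binom{i+j+g-2}{i-1}$. Hence $\dim G_1=N(n,m,g)$.

Fix $D$ larger than all orders occurring in $G_1$. Let $X$ be the quotient of $\mP_1[u]$ by the elements of order $\ge D$ and by the weight one multiples of the $r_i+uq_i$. It is a finite $W[u]$-module killed by a power of $p$, and $X/uX$ is a quotient of $(\mP/(r))_1$. Put $W'=W[u]_{(p)}$. Then
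$$\len_WX/uX-\len_WX[u]=\len_{W'}X\otimes W',$$
because both sides are additive in $X$ and they agree on finite $\bfF[u]$-modules. Now $X\otimes W'$ is the $H_0$ of the weight one Koszul complex of the $r_i+uq_i$, truncated at order $D$. The graded pieces of this complex are homogeneous components of the resolution of $G_1$, so they have no higher homology. Therefore $\len_{W'}X\otimes W'=\dim G_1$, which proves (2).
\end{proof}

For large $\bfF$ we can choose $t_{ij}\in W$ such that $z=p+\sum t_{ij}b_ic_j$ satisfies
\begin{equation}\label{z}
\val_p\lambda_f(z)=\min(1,\delta_f)=\min\val_p\lambda_f(\fm_R)\qquad\text{for all }f\in\Pi.
\end{equation}
Indeed, each $f$ excludes only a proper affine subspace of the possible residues $(\ov t_{ij})$. Let $\Pi'\subset\Pi$ be non-empty and stable under conjugation over $W$, and let $\bfT'$ be the corresponding quotient of $\bfT$. By \eqref{z}, $z$ generates a reduction of the maximal ideal of $\bfT'$. Hence
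\begin{equation}\label{mult}
\sum_{f\in\Pi'}\min(1,\delta_f)=\len\bfT'/z\bfT'
\end{equation}
is the Hilbert--Samuel multiplicity of $\bfT'$. It equals $1$ if and only if $\bfT'$ is a discrete valuation ring. In particular $\mu(\tau)$ is a positive integer for each modular $\tau$.

\begin{thm}\label{main}
In the setting of section \ref{setup} one has
$$\#\Pi\ \ge\ \sum_\tau\mu(\tau)\ \ge\ N(n,m,g)\ \ge\ (2^n-1)\,2^{m-g}.$$
\end{thm}

\begin{proof}
Only the middle inequality needs proof, and we may assume $n\ge1$. No map $R\to\ov\bfZ_p$ kills $z$, so $R/zR$ has finite length. We can thus apply Lemma \ref{koszul} to $r_0=z$ and the relations of Proposition \ref{presentation}. The kernel of $z$ on $B$ is a quotient of $H_1(C_\bullet)$, so it vanishes. The $W$-torsion of $B$ is killed by a power of $z$, so $B$ is free over $W$. By Proposition \ref{fibre}(3) and \eqref{z},
$$\sum_{f\in\Pi}\min(1,\delta_f)=\val_p\det(z\mid B)=\len B/zB\ge N(n,m,g).\qedhere$$
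\end{proof}

The next statement is \cite[Theorem 4.8]{BK19} with multiplicities, and without the assumptions on $m$ and on $\#\bfT/J$.

\begin{cor}
If $J$ is not principal, then $\sum_\tau\mu(\tau)\ge\max(2,2^n-1)>n$.
\end{cor}

\begin{proof}
The ring $\bfT$ is non-zero and is not a discrete valuation ring. Apply \eqref{mult} and Theorem \ref{main}.
\end{proof}

\section{$F=\bfQ$}\label{FQ}

In this section $F=\bfQ$ and $m=1$.

\subsection{The Eisenstein ideal}
Put $x_i=b_ic_1$. Then $\mP_0=W[[x_1,\dots,x_n]]$ and $\mP_{-1}=c_1\mP_0$, and multiplication by $c_1$ identifies $\mP_1$ with $(x_1,\dots,x_n)$. All the relations have weight $1$. Therefore
\begin{equation}\label{ci}
R=W[[x_1,\dots,x_n]]/(c_1r_1,\dots,c_1r_n),\qquad c_1:B\xrightarrow{\sim}I,\qquad c_1:R\xrightarrow{\sim}A_{-1}.
\end{equation}

\begin{prop}\label{hyp}
The minimal number of generators of $J$ is $n$, and
$$\#\bfT/J=\#H^1_\Sigma(\bfQ,\tilde\chi^{-1}\otimes W[1/p]/W).$$
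\end{prop}

\begin{proof}
We may assume $n\ge1$. We have seen that $I\cong B$ is free over $W$ and that $I\otimes\ov\bfQ_p=\bigoplus_f\lambda_f$. So $I\to J$ is bijective and $\bfT=R/\Ann_RI$. Proposition \ref{fibre}(2) with $Y=\bfF$ gives the number of generators. By \eqref{ci}, $R=W\oplus I$ is a finite flat complete intersection. Hence $\#R/(I+\Ann_RI)=\#I/I^2$ by \cite[Theorem 5.3]{DDT}. By Proposition \ref{fibre}(2), this is the order of the Selmer group.
\end{proof}

Both statements persist under $W\to\Oo$. So the hypotheses of \cite[Theorem 4.8]{BK19} hold whenever $m=1$ and $n\ge2$, at any level divisible by the levels of the forms in $\Pi$. We determine these levels next.

\subsection{Location of the modular lines}
Put
$$\Sigma_1=\{\ell\in\Sigma-\{p\}:\chi|_{D_\ell}=\omega^{-1}\},\qquad\eta_\ell=\langle\ell\rangle^{-k/2}-1\in p\bfZ_p-\{0\},$$
where $\langle\cdot\rangle$ is the projection to $1+p\bfZ_p$. The Greenberg--Wiles formula gives $m\ge1+\sum_{\ell\in\Sigma-\{p\}}h^2(\bfQ_\ell,\chi)$. So $\chi|_{D_\ell}\ne\omega$ for every $\ell\in\Sigma-\{p\}$. In particular $\ell^2\not\equiv1\pmod p$ for $\ell\in\Sigma_1$. For such $\ell$, let $\nu_\ell$ be the unramified character of $D_\ell$ that lifts $\chi$ and satisfies $\nu_\ell^2\epsilon=\tilde\chi$. Then $\nu_\ell\epsilon(\Frob_\ell)=\langle\ell\rangle^{k/2}$.

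\begin{lemma}\label{local}
Each $f\in\Pi$ has level ${\rm cond}(\psi)\prod_{\ell\in S}\ell$ for some $S\subset\Sigma_1$, and
\begin{equation}\label{special}
\rho_f|_{D_\ell}\cong\begin{bmatrix}\nu_\ell\epsilon&*\\0&\nu_\ell\end{bmatrix}\qquad\text{for }\ell\in S.
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell\in\Sigma-\{p\}$. If $\ell\notin\Sigma_1$, then no constituent of $\ad^0\ov\rho|_{D_\ell}$ is $\omega$, so every class in $H^1(\bfQ_\ell,\ad^0\ov\rho)$ is unramified. The lifts that are trivial on $I_\ell\cap\ker\chi$ then form a smooth subproblem with the full tangent space. So every lift is of this kind, and $\rho_f|_{I_\ell}\cong1\oplus\tilde\psi$.

If $\ell\in\Sigma_1$, then $\rho_f(I_\ell)$ is a pro-$p$ group. Its eigenvalues $\zeta$ satisfy $\zeta^{\ell^2}=\zeta$, so they equal $1$. Thus $\rho_f|_{D_\ell}$ is either unramified or an extension of an unramified character $\nu$ by $\nu\epsilon$. Since $\omega\ne\omega^{-1}$ on $D_\ell$, we must have $\nu=\nu_\ell$.
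\end{proof}

Let $\Pi_S$ be the set of $f\in\Pi$ of level ${\rm cond}(\psi)\prod_{\ell\in S}\ell$. A generator of $H^1_\Sigma(\bfQ,\chi)$ defines a non-split extension
$$0\to\bfF\to M\to\bfF(\chi^{-1})\to0.$$
For $\ell\in\Sigma_1$ we have $H^1(\bfQ_\ell,\chi)=0$, so $M|_{D_\ell}=\bfF\oplus\bfF(\omega)$ canonically. Hence
\begin{equation}\label{split}
H^1(\bfQ_\ell,M)=H^1(\bfQ_\ell,\bfF)\oplus H^1(\bfQ_\ell,\omega).
\end{equation}
Both summands are lines, and the first consists of the unramified classes. Let $\alpha_\ell:H^1(\bfQ_\ell,M)\to\bfF$ be the projection to the first summand followed by evaluation at $\Frob_\ell$.

By \eqref{ci}, the summand $R\oplus A_{-1}$ of $A^2$ is free over $R$, and $G_\Sigma$ acts on it by $\left[\begin{smallmatrix}a&c_1b\\c/c_1&a'\end{smallmatrix}\right]$. Let $L$ be its dual and let $e\in L$ be the first coordinate. Then $L/\fm_RL\cong M$, with $e$ mapping to $1\in\bfF$. Moreover $\sigma e-e\in IL$ for all $\sigma$. For $\ell\in\Sigma_1$, let $u_\ell\in1+\fm_R$ be the eigenvalue of a fixed Frobenius element on $L$ that lifts $1$.

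\begin{lemma}\label{linear}
Every class in $H$ has a unique lift to $H^1(G_\Sigma,M)$ that is unramified at $p$. Thus $\alpha_\ell$ defines a linear form on $H$. There is an isomorphism $H\cong\Hom_R(I,\bfF)$ with the following properties.
\begin{enumerate}
\item For $\ell\in\Sigma_1$ one has $u_\ell-1\in I$, and $\phi(u_\ell-1)=\alpha_\ell(\phi)$ for all $\phi\in H$.
\item If $t$ generates $\lambda_f(I)\ov\bfZ_p$, then $\tau_f$ is spanned by the reduction of $t^{-1}\lambda_f|_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\phi\in\Hom_R(I,\bfF)$ put $\xi_\phi(\sigma)=(\phi\otimes1)(\sigma e-e)\in M$. This is a cocycle, and its image in $\bfF(\chi^{-1})$ is $-\chi^{-1}(\sigma)\phi(c_1b(\sigma))$. By Proposition \ref{fibre}(2) we obtain an isomorphism $\Hom_R(I,\bfF)\to H$, and (2) is the definition of $\tau_f$.

By ordinarity, $L$ has a rank one summand $L_0$ fixed by $I_p$, and $I_p$ acts on $L/L_0$ by $\epsilon^{1-k}\not\equiv1$. Since $e$ is fixed modulo $I$, we get $e\in L_0+IL$. So $\xi_\phi$ is a coboundary on $I_p$. Two lifts unramified at $p$ differ by a homomorphism $G_\Sigma\to\bfF$. This homomorphism is unramified at $p$, because $H^0(I_p,\chi^{-1})=0$, and so it vanishes.

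Finally, decompose $L=L'\oplus L''$ into Frobenius eigenspaces, with eigenvalue $u_\ell$ on $L'$. The component $e'$ of $e$ generates $L'$. The $L'$-component of $\Frob_\ell e-e$ is $(u_\ell-1)e'$, which proves (1).
\end{proof}

From now on we identify classes in $H$ with these lifts. For $S\subset\Sigma_1$, let $H_S\subset H$ consist of the classes unramified at $\Sigma_1-S$. If $S\ne\emptyset$, divide $(\eta_\ell)_{\ell\in S}$ by the largest possible power of $p$, and let $w_S\in\bfF_p^S$ be the reduction of the result. Define
$$Z_S=\{\phi\in H_S:(\alpha_\ell(\phi))_{\ell\in S}\in\bfF w_S\},\qquad Z_\emptyset=H_\emptyset.$$

\begin{thm}\label{locate}
Assume $F=\bfQ$ and $m=1$, and let $S\subset\Sigma_1$.
\begin{enumerate}
\item If $f\in\Pi_S$, then $\tau_f\subset Z_S$. If in addition $\alpha_\ell(\tau_f)\ne0$ for some $\ell\in S$, then $\delta_f=\val_p\eta_\ell$.
\item If $S\ne\emptyset$ or $Z_S\ne0$, then $\Pi_S\ne\emptyset$.
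\item If $\dim Z_S=1$ and $\val_p\eta_\ell=1$ for some $\ell\in S$, then $\sum_{f\in\Pi_S}\min(1,\delta_f)=1$.
\end{enumerate}
In particular, if $\dim Z_S\le1$ for all $S$, then the modular lines are exactly the non-zero $Z_S$.
\end{thm}

\begin{proof}
(1) Clearly $\tau_f\subset H_S$. By \eqref{special} we have $\lambda_f(u_\ell-1)=\eta_\ell$ for $\ell\in S$. So by Lemma \ref{linear}, $\tau_f$ has a generator $\phi$ such that $\alpha_\ell(\phi)$ is the reduction of $\eta_\ell/t$ for all $\ell\in S$, where $\val_pt=\delta_f$. Both claims follow.

(2) Remove $\Sigma_1-S$ from $\Sigma$. This keeps $m=1$ and replaces $H$ by $H_S$. If $S=\emptyset$, apply Theorem \ref{main}. Otherwise impose at each $\ell\in S$ the condition that the lift have the shape \eqref{special}, up to conjugation by a matrix congruent to $1$. By Kummer theory this condition is formally smooth. It has $L_\ell(\chi^{-1})=H^1(\bfQ_\ell,\omega)$ and $L_\ell(\bfF)=L_\ell(\chi)=0$.

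The groups $H^1_\Sigma$ do not change. By \eqref{euler}, the three numbers in \eqref{h2} become $n-\#S$, $0$ and $\#S$. The proof of Proposition \ref{presentation} shows that the weight zero part of the new ring is a quotient of $W[[x_1,\dots,x_n]]$ by $n$ non-units. So it has dimension at least one. It is also a quotient of $R$, hence finite over $W$, and so it has a $\ov\bfZ_p$-valued point $\lambda$. As $\lambda(u_\ell-1)=\eta_\ell\ne0$, we have $\lambda=\lambda_f$ for some $f\in\Pi$. At $\ell\in S$ the Frobenius eigenvalues of $\rho_f$ have ratio $\ell$. By the Ramanujan bound $f$ is ramified at $\ell$, so $f\in\Pi_S$.

(3) Let $\bfT'$ be the quotient of $\bfT$ belonging to $\Pi_S$, and let $\fm'$ be its maximal ideal. In $\bfT'$ we have $u_\ell-1=\eta_\ell$ for all $\ell\in S$. So $p$ lies in the image of $I$, and $I\to\fm'$ is onto. Hence $\Hom(\fm'/\fm'^2,\bfF)$ embeds in $H$. Its elements $\phi$ are unramified at $\Sigma_1-S$, and they satisfy $\alpha_\ell(\phi)=(\eta_\ell/p)\phi(p)$ for $\ell\in S$. So they lie in $Z_S$. Therefore $\bfT'$ is a discrete valuation ring, and \eqref{mult} applies.
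\end{proof}

\section{Analysis of the forms $\alpha_\ell$}\label{analysis}

We now fix $\chi$ over $\bfQ$ and vary $\Sigma$. Let $\Sigma_0$ be the set of primes at which $\chi$ ramifies. Let $\Delta$ be the Galois group of the field cut out by $\chi$ and $\omega$. We make three assumptions.
\begin{enumerate}
\item[(A1)] The character $\chi$ takes values in $\bfF_p^\times$, and $\dim H^1_{\Sigma_0}(\bfQ,\chi)=1$.
\item[(A2)] We are given $\sigma\in\Delta$ with $\chi\omega(\sigma)=1$ and $\omega(\sigma)\ne\pm1$.
\item[(A3)] The number $h=\dim H^1_{\Sigma_0}(\bfQ,\chi^{-1})$ is $0$ or $1$.
\end{enumerate}
We take $M$ over $\bfF_p$; the spaces $Z_S$ are obtained by extension of scalars. The dual $M^*=\Hom(M,\mu_p)$ is a non-split extension of $\omega$ by $\chi\omega$. The characters $1,\chi^{-1},\chi\omega,\omega,\chi$ are distinct, by (A2) and because $\chi\omega\ne1$.

Let $K$ be the field cut out by $M$ and $\omega$, and write $\Gal(K/\bfQ)=\bfF_p(\chi)\rtimes\Delta$. Let $\mQ$ be the set of primes of $K$ outside $\Sigma_0$ with Frobenius element $\sigma$. All lifts of $\sigma$ to $\Gal(K/\bfQ)$ are conjugate. So every rational prime with Frobenius $\sigma$ in $\Delta$ lies below the same number of elements of $\mQ$. We use the same letter for an element of $\mQ$ and for the rational prime below it. For $\ell\in\mQ$ we have $H^1(\bfQ_\ell,\chi)=0$. Hence every set $\Sigma=\Sigma_0\cup\{\ell_1,\dots,\ell_r\}$ with $\ell_i\in\mQ$ has $m=1$ and $\Sigma_1=\{\ell_1,\dots,\ell_r\}$.

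Fix a basis of $\chi\omega\subset M^*$. For $\ell\in\mQ$ the decomposition \eqref{split} and the form $\alpha_\ell$ then make sense for $M^*$ too. We normalize coordinates $\partial_\ell$ on the ramified summands so that the local Tate pairing is
\begin{equation}\label{tate}
\langle\xi,\zeta\rangle_\ell=\alpha_\ell(\xi)\partial_\ell(\zeta)+\partial_\ell(\xi)\alpha_\ell(\zeta).
\end{equation}

\begin{lemma}\label{cheb}
Let $\xi_1,\dots,\xi_r\in H^1(\bfQ,M)$ and $\zeta_1,\dots,\zeta_s\in H^1(\bfQ,M^*)$ be two linearly independent families. As $\ell$ runs over $\mQ$, the vector $(\alpha_\ell(\xi_i),\alpha_\ell(\zeta_j))_{i,j}$ is equidistributed in $\bfF_p^{r+s}$.
\end{lemma}

\begin{proof}
No constituent of $M$ or $M^*$ is $\chi$, so $H^1(K/\bfQ,M)=H^1(K/\bfQ,M^*)=0$. The classes restrict to a homomorphism $G_K\to M^r\oplus M^{*s}$, whose image $Y$ is a Galois submodule. Any non-trivial combination of the $\xi_i$ maps $G_K$ onto a non-zero submodule of $M$. That submodule contains $\bfF_p$, because $M$ is non-split. So the trivial $\Delta$-eigenspace of $Y$ lies in no hyperplane of $\bfF_p^r$, and hence equals $\bfF_p^r$. In the same way the $\chi\omega$-eigenspace of $Y$ is $\bfF_p(\chi\omega)^s$. Thus $Y$ maps onto the $\sigma$-coinvariants of $M^r\oplus M^{*s}$. Our vector is the image in these coinvariants of the value of the cocycles at $\Frob_\ell$. The Chebotarev theorem finishes the proof.
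\end{proof}

Let $\theta\in H^1(\bfQ,M)$ be the image of the homomorphism $(\langle\epsilon\rangle^{-k/2}-1)/p\bmod p$. It is ramified at $p$, and $\alpha_\ell(\theta)=\eta_\ell/p\bmod p$.

Impose on $M$ the unramified condition at every prime, including $p$. By Lemma \ref{linear} the Selmer group has dimension $h$; note that at the primes of $\Sigma_0-\{p\}$ every class is unramified. By the Greenberg--Wiles formula the dual Selmer group also has dimension $h$.

If $h=1$, let $\xi_0$ and $\kappa$ generate these two groups. Choose $q_0\in\mQ$ with $\alpha_{q_0}(\xi_0)\alpha_{q_0}(\kappa)\ne0$, remove it from $\mQ$, and change the local condition at $q_0$ to $\ker\alpha_{q_0}$. A class in the new Selmer group is unramified at $q_0$, by reciprocity against $\kappa$. So it is a multiple of $\xi_0$, and hence zero.

For both values of $h$ we now have local conditions whose Selmer group and dual Selmer group vanish. Relaxing either set of conditions at $\ell\in\mQ$ produces a line, again by the Greenberg--Wiles formula. Let $\xi_\ell\in H^1(\bfQ,M)$ and $\zeta_\ell\in H^1(\bfQ,M^*)$ be the generators of these lines with $\partial_\ell=1$. Global reciprocity and \eqref{tate} give, for distinct primes $\ell$ and $q$,
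\begin{equation}\label{recip}
\alpha_\ell(\xi_q)=-\alpha_q(\zeta_\ell).
\end{equation}

We have no control over the diagonal values $\alpha_\ell(\xi_\ell)$. The next proposition shows that the other values are independent of them. For $U\subset\mQ$, let $U(x)$ be the set of elements of $U$ above primes $\le x$. We measure proportions of $r$-tuples in the box $\mQ(x_1)\times\dots\times\mQ(x_r)$. We write $o(1)$ for a quantity $\varepsilon$ with $\limsup_{x_1\to\infty}\cdots\limsup_{x_r\to\infty}|\varepsilon|=0$. Tuples with a repeated prime have proportion $o(1)$.

\begin{prop}\label{equi}
Let $U_1,\dots,U_r$ be arbitrary subsets of $\mQ$, and let $t_{ij}\in\bfF_p$ for $i\ne j$. The proportion of tuples with $\ell_i\in U_i$ for all $i$ and $\alpha_{\ell_i}(\xi_{\ell_j})=t_{ij}$ for all $i\ne j$ is
$$p^{-r(r-1)}\prod_i\frac{\#U_i(x_i)}{\#\mQ(x_i)}+o(1).$$
\end{prop}

\begin{proof}
Expand the conditions in additive characters. The trivial character gives the main term. Any other character is non-trivial on the two entries belonging to some pair $i<j$. Fix all primes except $\ell=\ell_i$ and $q=\ell_j$. By \eqref{recip}, what remains is the average of $\Phi_1(\ell)\Phi_2(q)\Psi(\ell,q)$, where $|\Phi_1|,|\Phi_2|\le1$ and
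$$\Psi(\ell,q)=\exp\bigl(2\pi\sqrt{-1}\,(s\,\alpha_q(\xi_\ell)+s'\alpha_q(\zeta_\ell))/p\bigr),\qquad(s,s')\ne(0,0).$$
By the Cauchy--Schwarz inequality, the square of its absolute value is at most
$$\avg_{\ell,\ell'\in\mQ(x_i)}\Bigl|\avg_{q\in\mQ(x_j)}\Psi(\ell,q)\ov{\Psi(\ell',q)}\Bigr|.$$
This bound does not involve the fixed primes. If $\ell$ and $\ell'$ are distinct primes, the inner average tends to $0$ as $x_j\to\infty$, by Lemma \ref{cheb}. The proportion of the remaining pairs tends to $0$ as $x_i\to\infty$.
\end{proof}

\begin{thm}\label{families}
Assume {\rm(A1)--(A3)}. Let $n\ge1$, and consider the sets $\Sigma=\Sigma_0\cup\{\ell_1,\dots,\ell_n\}$ with distinct primes $\ell_i\in\mQ$. If $h=0$, then $\dim H=n$ for all of them, and the following hold.
\begin{enumerate}
\item For infinitely many $\Sigma$ one has $d=\sum_\tau\mu(\tau)=2^n-1$.
\item For infinitely many $\Sigma$ one has $d=n$ and $\sum_\tau\mu(\tau)=2^n-1$.
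\item Among the tuples with $\ell_i^{p-1}\not\equiv1\pmod{p^2}$ for all $i$, the proportion with $d=2^n-1$ is at least $1-n(n-1)2^{n-2}/p+o(1)$.
\end{enumerate}
If $h=1$, then for infinitely many $\Sigma$ one has $\dim H=n$ and $d=1$.
\end{thm}

\begin{proof}
Let $U$ be the set of $\ell\in\mQ$ with $\alpha_\ell(\theta)=1$. If $h=1$, we also require $\alpha_\ell(\xi_0)=0$ and $\alpha_\ell(\kappa)=1$. By Lemma \ref{cheb}, $U$ has positive density. So for some $s\in\bfF_p$ the set $U'=\{\ell\in U:\alpha_\ell(\xi_\ell)=s\}$ has positive upper density. Fix $\beta\in\{0,1\}$. Apply Proposition \ref{equi} with all $U_i=U'$, taking the $x_i$ along a sequence that realizes this upper density. We get infinitely many tuples in $U'$ with
$$\alpha_{\ell_i}(\xi_{\ell_j})=\begin{cases}s+1&\text{if }i<j,\\s&\text{if }i=j,\\s+\beta&\text{if }i>j.\end{cases}$$
We regard $S$ as a non-empty set of indices. Then $w_S=(1,\dots,1)$. Let $\xi=\sum_{j\in S}y_j\xi_{\ell_j}$, and let $i<i'$ be consecutive elements of $S$. Then
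\begin{equation}\label{rows}
\alpha_{\ell_i}(\xi)-\alpha_{\ell_{i'}}(\xi)=y_{i'}-\beta y_i.
\end{equation}

Suppose $h=0$. Then $H_\emptyset=0$, and for any tuple the $\xi_{\ell_j}$ with $j\in S$ form a basis of $H_S$. By \eqref{rows}, $Z_S$ is spanned by $\sum_{j\in S}\xi_{\ell_j}$ if $\beta=1$, and by $\xi_{\ell_{\min S}}$ if $\beta=0$. Theorem \ref{locate} now gives (1) and (2).

Suppose $h=1$, and take $\beta=0$. Reciprocity against $\kappa$ shows that every $\xi\in H_S$ satisfies $\sum_{j\in S}\partial_{\ell_j}(\xi)=0$. It also gives $\partial_{q_0}(\xi_{\ell_j})=-1/\alpha_{q_0}(\kappa)$ for every $j$. So $\sum y_j\xi_{\ell_j}$ is unramified at $q_0$ when $\sum y_j=0$. Hence
$$H_S=\bfF\xi_0\oplus\Bigl\{\sum_{j\in S}y_j\xi_{\ell_j}:\sum_{j\in S}y_j=0\Bigr\},$$
and in particular $\dim H=n$. For an element of $Z_S$, equation \eqref{rows} forces $y_j=0$ for $j>\min S$. The condition $\sum y_j=0$ then forces all $y_j$ to vanish. Thus $Z_S=\bfF\xi_0$ for every $S$, including $S=\emptyset$. By Theorem \ref{locate}, $d=1$.

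It remains to prove (3). Put $w_i=\alpha_{\ell_i}(\theta)\ne0$ and $t_{ij}=\alpha_{\ell_i}(\xi_{\ell_j})$. For $j\in S$, let $D_{S,j}$ be the determinant of $(t_{ii'})_{i,i'\in S}$ after column $j$ is replaced by $(w_i)_{i\in S}$. If no $D_{S,j}$ vanishes, Cramer's rule shows that $Z_S$ is the line spanned by $\sum_{j\in S}D_{S,j}\xi_{\ell_j}$. These lines have different supports, so $d=2^n-1$.

Partition the tuples according to the values of the $w_i$ and the $t_{ii}$. On each part the entries $t_{ij}$ with $i\ne j$ are equidistributed, in the sense of Proposition \ref{equi}. As a polynomial in these entries, $D_{S,j}$ has degree $\#S-1$. It is non-zero, as one sees from the term of a cyclic permutation of $S$. A non-zero polynomial of degree $e$ over $\bfF_p$ vanishes at a proportion at most $e/p$ of all points. Since $\sum_S\#S(\#S-1)=n(n-1)2^{n-2}$, we obtain (3).
\end{proof}

\section{Examples}\label{examples}

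The Selmer group dual to $H^1_{\Sigma_0}(\bfQ,\chi)$ consists of everywhere unramified classes for $\omega\chi^{-1}$. So by the Greenberg--Wiles formula, the dimension condition in (A1) holds as soon as the $\omega\chi^{-1}$-part of the relevant $p$-class group vanishes. The number $h$ is the $p$-rank of the $\chi^{-1}$-part.

\begin{example}\label{ex4}
Let $p\equiv1\pmod4$, $p\ge13$, $k=4$ and $\psi=1$. Let $\omega(\sigma)$ be a square root of $-1$. The $\omega^{p-3}$-part of the $p$-class group of $\bfQ(\mu_p)$ vanishes by Kurihara \cite{Kur}. As $B_4=-1/30$, Herbrand's theorem gives $h=0$. So Theorem \ref{families}(1)--(3) apply. For every $n$ the bound $2^n-1$ of Theorem \ref{main} is attained.
\end{example}

\begin{example}\label{ex37}
Let $p=37$, $k=32$, $\psi=1$ and $\omega(\sigma)=6$. The class group of $\bfQ(\mu_{37})$ has order $37$, and Galois acts on it by $\omega^5=\chi^{-1}$. So (A1)--(A3) hold with $h=1$. For every $n\ge2$, Theorem \ref{families} gives squarefree levels $\ell_1\cdots\ell_n$ with $\dim H=n$ and $d=1$. By Proposition \ref{hyp} and Lemma \ref{local}, all hypotheses of \cite[Theorem 4.8]{BK19} hold at these levels.
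\end{example}

These levels involve at least two auxiliary primes. We now treat the situation of \cite[Corollary 5.8]{BK19}, where there is only one.

\begin{thm}\label{oneprime}
Let $p=5$, $k=2$, and let $\psi$ be the character of $\bfQ(\sqrt{26})$. For a set of primes $\ell$ of positive density, the following hold for $\Sigma=\{2,5,13,\ell\}$ and any level $104\,\ell^j$ with $j\ge1$: one has $m=1$, the ideal $J$ is not principal, and $d\le n=2$.
\end{thm}

\begin{proof}
Here $\Sigma_0=\{2,5,13\}$. The field $\bfQ(\sqrt{26})$ has class number $2$, so (A1) holds. For (A2) take $\psi(\sigma)=-1$ and $\omega(\sigma)=2$.

Put $V=\bfZ/25(\tilde\chi\epsilon)$. We claim that $H^1(G_{\Sigma_0},V)\cong\bfZ/25$. Siegel's formula \cite{Zag} gives
$$\zeta_{\bfQ(\sqrt{26})}(-1)=\frac1{60}\sum_{|j|\le5}\sigma_1(26-j^2)=\frac{42+2(31+36+18+18+1)}{60}=\frac{25}6.$$
By the odd part of the Birch--Tate formula \cite{MW} and by \cite{Tate}, the group $H^1(G_{\Sigma_0},\bfQ_5/\bfZ_5(\tilde\chi\epsilon))$ has order $25$. Its $25$-torsion is $H^1(G_{\Sigma_0},V)$ and its $5$-torsion is $H^1(G_{\Sigma_0},\chi\omega)$. The character $\chi\omega$ cuts out $\bfQ(\sqrt{130})$, which has class number $4$. So the $5$-torsion injects into the line $H^1(\bfQ_5,\chi\omega)$. This proves the claim. Let $\tilde\kappa$ be a generator of $H^1(G_{\Sigma_0},V)$. Its reduction modulo $5$ generates $H^1(G_{\Sigma_0},\chi\omega)$, and the Greenberg--Wiles formula gives $h=1$.

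Let $K'$ be the extension of $K$ cut out by $\theta$ and $\xi_0$. It contains $\mu_{25}$, so $G_{K'}$ acts trivially on $V$. The group $\Gal(K'/\bfQ)$ is an extension of $\Delta$ by a $5$-group built from the characters $1$ and $\chi^{\pm1}$. Hence $H^1(K'/\bfQ,\chi\omega)=0$, and $\tilde\kappa$ maps $G_{K'}$ onto $V$. By Lemma \ref{cheb} and the Chebotarev theorem, a positive density of $\ell\in\mQ$ satisfy
$$\val_5\eta_\ell\ge2,\qquad\alpha_\ell(\xi_0)\ne0,\qquad\tilde\kappa(\Frob_\ell)=5\in\bfZ/25.$$
The first condition makes $D_\ell$ act trivially on $V$, so the third is meaningful.

Fix such an $\ell$. The class $\tilde\kappa\bmod5$ is trivial at $\ell$, so the Greenberg--Wiles formula gives $n=2$. By Proposition \ref{hyp}, $J$ is not principal. By Lemma \ref{local}, every $f\in\Pi$ has level $104$ or $104\ell$. We claim that $\tau_f$ is either $H_\emptyset=\bfF\xi_0$ or $\ker\alpha_\ell$. The latter is a line, because $\alpha_\ell(\xi_0)\ne0$.

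The claim is clear at level $104$. So let $f$ have level $104\ell$, and suppose $\alpha_\ell(\tau_f)\ne0$. By Theorem \ref{locate}(1) we have $\delta_f\ge2$. Let $\Oo$ be the ring of integers of a $5$-adic field containing $\lambda_f(R)$, and let $t$ generate $\lambda_f(I)\Oo$. As $25\mid t$, the map $t^{-1}\lambda_f$ induces a map $I/I^2\to\Oo/25$. By Proposition \ref{fibre}(2) it defines a class $\phi\in H^1_\Sigma(\bfQ,\Oo/25(\tilde\chi^{-1}))$ that lifts a generator of $\tau_f$.

Apply global reciprocity to $\phi$ and $\tilde\kappa$. The class $\phi$ is trivial at $5$, and the local cohomology vanishes at $2$ and $13$. So only $\ell$ contributes. We find that the image of $\phi$ in $H^1(\bfQ_\ell,\Oo/25(1))=\Oo/25$ is killed by $\tilde\kappa(\Frob_\ell)=5$. It therefore lies in $5\Oo/25$. So $\tau_f$ is unramified at $\ell$, that is, $\tau_f=H_\emptyset$.
\end{proof}

\begin{rem}
Lemma \ref{linear} explains how lines collide. We have $H=\Hom(J/\fm_\bfT J,\bfF)$, and $\tau_f$ records only the leading term of $\lambda_f|_J$. The $\lambda_f$ together are injective on $J$, but their leading terms need not span $H$. They do not in Example \ref{ex37}. So that example also contradicts the existence of a modular basis, as stated in \cite[Theorem 3.7]{BK19} following \cite[Corollary 4.8]{BK15}. It has $\bfT_\tau=\bfT$, and so contradicts the principality of $J_\tau$ in \cite[Lemma 4.5 and Proposition 4.6]{BK19}. Finally, \cite[Lemma 6.3]{BK19} would give $\dim H=n+1$ there. The difference comes from the dual Selmer class $\kappa$, which does not vanish at the $\ell_i$. The principality criterion \cite[Corollary 5.10]{BK19} is not affected: in our setting it is the case $n=1$ of Proposition \ref{hyp}.
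\end{rem}

\end{document}
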